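# Competitive erosion on ℤ and the range of a martingale: a short proof of the Ganguly–Levine–Sarkar theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly, Levine and Sarkar proved that competitive erosion on $\mathbb Z$ colors order $n^{1/4}$ sites after $n$ particles, and they found the scaling limit of the coloring. We give a short proof of their result, including the constant. The coloring is encoded by a word whose run lengths are exact functions of the range and alternating extrema of one martingale. The variance of this martingale comes from a gambler's ruin identity, and the martingale central limit theorem then gives the limit.

## 1. Introduction

All sites of $\mathbb Z$ start uncolored. Particles are released from $0$ one at a time, alternately blue and red, starting with blue. Each performs simple random walk until it reaches a nonzero site that is not of its own color. It gives that site its color and stops. This is the common-source version of Propp's competitive erosion [GLPP].

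Let $S(n)$ be the number of colored sites after $n$ particles. Let $E(n,1),E(n,2),\dots$ be the lengths of the monochromatic runs on the positive half-line, listed from the outside in and padded with zeros.

### Swings

Suppose $f$ is continuous on $[s,t]$ and $f(s)$ is its maximum or its minimum. Put $t_1=s$, and let $t_{k+1}$ be the last point of $[t_k,t]$ at which $|f-f(t_k)|$ is maximal. Then $f(t_1),f(t_2),\dots$ are the alternating extrema of $f$: for example, the maximum, the subsequent minimum, the subsequent maximum, and so on. We call the numbers $|f(t_{k+1})-f(t_k)|$, $k\ge1$, the *swings* of $f$ on $[s,t]$.

For an arbitrary continuous $f$ on $[0,t]$, let $t_1$ be the last time at which $f$ attains either its maximum or its minimum. Define $t_2,t_3,\dots$ as above and set
$$R_1(f)=\max f-\min f,\qquad R_{k+1}(f)=|f(t_{k+1})-f(t_k)|\quad(k\ge1).$$
By construction, $f$ never returns to the value $f(t_k)$ after time $t_k$.

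### The known theorem

Let $\mathcal B,\mathcal B'$ be independent standard Brownian motions, and let $T_a,T'_a$ be the hitting times of $a$ by $|\mathcal B|,|\mathcal B'|$. Put
$$X_1=\sup\{a:T_a+T'_a\le1\}.$$
Almost surely exactly one of the equalities
$$X_1=\max_{[0,\,1-T_{X_1}]}|\mathcal B'|,\qquad X_1=\max_{[0,\,1-T'_{X_1}]}|\mathcal B| \tag{1}$$
holds; we reprove this in Section 6. If the first holds, let $X_2,X_3,\dots$ be the swings of $\mathcal B'$ on $[T'_{X_1},1-T_{X_1}]$. If the second holds, exchange the roles of the two motions.

**Theorem 1** (Ganguly, Levine and Sarkar [GLS, Theorems 1.1 and 1.2]). *Let*
$$\frac1\alpha=\frac12-\sum_{j\ge1}\frac1{j(j+1)^2(j+2)}=\frac{\pi^2}6-\frac54,\qquad C=2\sqrt2\,\alpha^{1/4}.$$
*Then $S(n)/n^{1/4}\Rightarrow C\sqrt{X_1}$, and for every $r\ge1$,*
$$\frac{(E(n,1),\dots,E(n,r))}{n^{1/4}}\Rightarrow\frac C2\left(\sqrt{X_1}-\sqrt{\tfrac{X_2}2},\ \sqrt{\tfrac{X_2}2}-\sqrt{\tfrac{X_3}2},\ \dots,\ \sqrt{\tfrac{X_r}2}-\sqrt{\tfrac{X_{r+1}}2}\right).$$

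The proof in [GLS] is the only one I know of. It measures time in individual random walk steps and follows the signed sum of the positions of the particles. That sum has an extra jump whenever a new site is colored, so its path is cut and spliced into two random walks. The resulting limit must then be converted from walk steps to particles. The conversion uses a killed renewal process, a coupling, concentration bounds for the time spent with long runs, and a recursion for expected particle counts.

### What is new

We count time in particles throughout and use one martingale, so no conversion of clocks is needed. The new ingredients are:

- an encoding of the two-sided coloring by a one-sided word (Lemma 4);
- an exact pathwise formula for the runs of that word (Lemma 5);
- a gambler's ruin identity for the frequencies with which its letters change (Lemma 7).

They give the limit in terms of a single Brownian motion. Let $B$ be a standard Brownian motion and write $R_k=R_k(B|_{[0,1]})$.

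**Theorem 2.** *For every $r\ge1$,*
$$\frac{(S(n),E(n,1),\dots,E(n,r))}{(\alpha n)^{1/4}}\Rightarrow\left(2\sqrt{R_1},\ \sqrt{R_1}-\sqrt{R_2},\ \dots,\ \sqrt{R_r}-\sqrt{R_{r+1}}\right).$$

**Proposition 3.** *The sequences $(R_1,R_2,R_3,\dots)$ and $(2X_1,X_2,X_3,\dots)$ have the same law.*

Substituting Proposition 3 into Theorem 2 gives Theorem 1. The proposition is needed only to recover the original description of the limit.

Besides elementary facts about martingales and Brownian motion, we use one standard result [EK, Theorem 7.1.4], also stated in [Wh, Theorem 2.1(i)].

**Martingale functional CLT.** *Let $(W_n)$ be a martingale with $W_0=0$, extended to real times by linear interpolation. Suppose that $n^{-1}\sum_{m\le n}(W_m-W_{m-1})^2$ converges in probability to a constant $\alpha$, and that $\mathbb E\max_{m\le n}|W_m-W_{m-1}|=o(\sqrt n)$. Then $(W_{nt}/\sqrt n)_{0\le t\le1}\Rightarrow\sqrt\alpha\,B$ in $C[0,1]$.*

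**Credit for ideas.** Our martingale is a modification of the signed sum of positions in [GLS], and Lemma 4 sharpens the description of "layers" given there. Section 6 borrows their splitting of a path into even and odd pieces. The identity in law between $R_1$ and $2X_1$ alone also follows from the classical law of the inverse range of Brownian motion; see [Im, Va]. Lemma 5 is analogous to the storage of alternating extrema in the Preisach model of hysteresis [Ma]. No result of these works is used below.

## 2. The coloring as a word

Write $+1$, $-1$, $0$ for blue, red and uncolored, and abbreviate $\pm1$ to $\pm$. Let $\sigma_n(x)$ be the color of $x$ after $n$ particles. Particle $n$ has color $c_n=(-1)^{n-1}$. Let $x_n$ be the site where it stops, and define
$$W_n=\sum_{m=1}^n c_mx_m .$$
Given the past, $x_n$ is the exit point of a simple random walk from a bounded interval around $0$, and $1\le|x_n|\le n$. Hence $W$ is a square-integrable martingale. Let $\xi_n$ be the sign of $W_n-W_{n-1}$.

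Define words $\zeta(n)=\zeta_1(n)\zeta_2(n)\cdots$ in the letters $-,0,+$, starting from $\zeta(0)=000\cdots$, by the following rule.

> At step $n$, change the first letter that differs from $\xi_n$ to $\xi_n$.

The word always consists of finitely many nonzero letters followed by zeros. Also,
$$\text{just after a change at position } j,\text{ the first } j \text{ letters are equal and nonzero.} \tag{2}$$
Give position $j$ the weight $d_j=\lceil j/2\rceil$, and put $h_j=d_1+\dots+d_j$, with $h_0=0$. Then $h_{2k-1}=k^2$ and $h_{2k}=k(k+1)$. In particular,
$$h_j\ge d_j^2,\qquad j\le2\sqrt{h_j}\le j+1. \tag{3}$$

**Lemma 4.**

(a) *For all $n\ge0$ and $k\ge1$, the pair $(\sigma_n(k),-\sigma_n(-k))$ equals $(\zeta_{2k-1}(n),\zeta_{2k}(n))$ up to order.*

(b) *If step $n$ changes position $j$, then $W_n-W_{n-1}=\xi_nd_j$.*

*Proof.* Let $\sigma$ be the current coloring and $c$ the color of the next particle. Put $u_k=c\,\sigma(ck)$ and $v_k=-c\,\sigma(-ck)$. These are $\sigma(k)$ and $-\sigma(-k)$ in some order. The next particle does one of two things:

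- it changes the first $u_k\ne+$ to $+$, and $W$ increases by $k$; or
- it changes the first $v_k\ne-$ to $-$, and $W$ decreases by $k$.

Then $c$ changes sign, which exchanges the sequences $u$ and $v$.

We prove (a) and (b) by induction, together with the following statement.

(c) *The nonzero terms of $v_1-u_1,\ v_2-u_2,\dots$ alternate in sign, and the first of them, if there is one, is positive.*

The initial state satisfies (a) and (c). By the symmetry $(u,v,\zeta,W)\mapsto(-v,-u,-\zeta,-W)$, it suffices to treat a step in which $W$ increases.

Let $j$ be the first position with $\zeta_j\ne+$, and let $k=d_j$. The first $k-1$ pairs of letters are $(+,+)$, so (c) gives $u_k\le v_k$. Since a zero is followed only by zeros, $\zeta_j=\min(\zeta_{2k-1},\zeta_{2k})$. Thus $u_k=\zeta_j$, and $k$ is the first index with $u_k\ne+$. The particle and the word therefore make the same change in the $k$th pair. This proves (a) and (b) for the step.

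After the exchange, $(u_k,v_k)$ has become $(v_k,+)$, and every later difference has changed sign. There are three cases for the old pair.

- If $u_k=v_k$, a new positive difference appears at the front.
- If $u_k<v_k=+$, the leading positive difference disappears.
- If $(u_k,v_k)=(-,0)$, the $k$th difference stays positive and all later differences are zero.

In each case (c) is preserved. ∎

By (a), the word $\zeta(n)$ has exactly $S(n)$ nonzero letters. By (b), if the first $j$ letters are nonzero at time $s$ and no other letters change during $(s,t]$, then
$$W_t-W_s=\frac12\sum_{i\le j}d_i\big(\zeta_i(t)-\zeta_i(s)\big). \tag{4}$$

## 3. An exact formula for the runs

List the positions $j$ with $\zeta_j(n)\ne\zeta_{j+1}(n)$ in decreasing order as $\ell_1(n)>\ell_2(n)>\cdots$, and pad the list with zeros. These are the right endpoints of the nonzero runs of the word. In particular $\ell_1(n)=S(n)$.

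**Lemma 5.** *For all $n,k\ge1$,*
$$h_{\ell_k(n)}=R_k\big(W|_{[0,n]}\big).$$

*Proof.* We first show by induction that
$$W_m-\min_{i\le m}W_i=\sum_{j:\ \zeta_j(m)=+}d_j,\qquad \max_{i\le m}W_i-W_m=\sum_{j:\ \zeta_j(m)=-}d_j. \tag{5}$$
Consider a step that writes $+$ at position $j$; the other case is symmetric. Both sides of the first identity increase by $d_j$. If the step overwrites a $-$, both sides of the second were at least $d_j$, and they decrease by $d_j$. If it overwrites a $0$, the word contains no $-$, so both sides of the second identity are zero and remain zero. This proves (5).

Adding the two identities shows that the range of $W$ on $[0,m]$ is $h_{S(m)}$. They also show that $W_m$ is a running extremum exactly when all nonzero letters of $\zeta(m)$ agree.

Fix $n$, and let $t_1,t_2,\dots$ be the times in the definition of $R_k(W|_{[0,n]})$. They are integers. We construct $\lambda_1>\lambda_2>\cdots$ with the following property.

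> $(\ast)$ We have $h_{\lambda_k}=R_k(W|_{[0,n]})$. The first $\lambda_k$ letters of $\zeta(t_k)$ are equal and nonzero. No position $\ge\lambda_k$ changes during $(t_k,n]$.

Take $\lambda_1=S(n)$. At time $t_1$ the range has its final value and $W$ is at an extremum, which gives the first two assertions. By (2), a later change at a position $\ge\lambda_1$ would make all nonzero letters agree. Then $W$ would be at an extremum again, contrary to the choice of $t_1$.

Suppose $(\ast)$ holds for $k$, and say the common letter is $+$. If $t_k=n$, we stop; all later swings are zero. Otherwise let $\lambda_{k+1}<\lambda_k$ be the largest position that changes during $(t_k,n]$. By (4), for $t_k\le m\le n$,
$$W_{t_k}-W_m=\sum_{j\le\lambda_{k+1}:\ \zeta_j(m)=-}d_j\ \le\ h_{\lambda_{k+1}}. \tag{6}$$
Equality holds exactly when the first $\lambda_{k+1}$ letters are all $-$. By (2), this happens when position $\lambda_{k+1}$ first changes after $t_k$. So the next swing is $h_{\lambda_{k+1}}$, and $\zeta(t_{k+1})$ begins with $\lambda_{k+1}$ minus signs. Position $\lambda_{k+1}$ cannot change back to $+$ by time $n$, because (2) and (6) would then return $W$ to the value $W_{t_k}$. This proves $(\ast)$ for $k+1$.

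The positions in $(\lambda_{k+1},\lambda_k]$ keep their common letter from time $t_k$ to time $n$, and this letter alternates with $k$. At the last stage $t_k=n$, and the first $\lambda_k$ letters of $\zeta(n)$ agree. Hence the $\lambda_k$ are exactly the nonzero $\ell_k(n)$. ∎

## 4. The variance of the martingale

Let $N_j(n)$ be the number of changes at position $j$ in the first $n$ steps. By Lemma 4(b),
$$n=\sum_jN_j(n),\qquad V_n:=\sum_{m\le n}(W_m-W_{m-1})^2=\sum_jd_j^2N_j(n). \tag{7}$$
We first bound the tails of these sums by an upcrossing argument.

**Lemma 6.** *We have $\mathbb EW_n^2=O(n)$, and there is a constant $\Lambda$ with $\mathbb EN_j(n)\le\Lambda n/d_j^4$ for all $j$ and $n$.*

*Proof.* Fix $j$. Let $\tau_1<\tau_2<\cdots$ be the times at which some position $\ge j$ changes, and put $\tau_0=0$. If $i\ge2$ and the change at $\tau_i$ is at position $j$, then (2) and (4) give $|W_{\tau_i}-W_{\tau_{i-1}}|=h_j$. By orthogonality of martingale increments,
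$$h_j^2\,\mathbb E(N_j(n)-1)^+\le\mathbb E\sum_{i\ge1}(W_{\tau_i\wedge n}-W_{\tau_{i-1}\wedge n})^2=\mathbb EW_n^2 .$$
If $N_j(n)\ge1$, then $S(n)\ge j$, so $\max_{m\le n}|W_m|\ge h_j/2$ by Lemma 5. By the maximal inequality, this has probability at most $4\,\mathbb EW_n^2/h_j^2$. Adding the two bounds and using (3),
$$\mathbb EN_j(n)\le5\,\mathbb EW_n^2/d_j^4. \tag{8}$$
Choose $J$ with $5\sum_{j>J}d_j^{-2}\le\frac12$. By (7) and (8),
$$\mathbb EW_n^2=\mathbb EV_n\le d_J^2\,n+\tfrac12\,\mathbb EW_n^2 .$$
Thus $\mathbb EW_n^2\le2d_J^2n$, and (8) gives the second claim. ∎

**Lemma 7.** *$V_n/n\to\alpha$ in $L^1$.*

*Proof.* Fix $j$. Consider the martingale that bets on $W$ in the direction $\zeta_j$ whenever letters $j$ and $j+1$ disagree:
$$Z_n=\sum_{m=0}^{n-1}\zeta_j(m)\,\mathbf 1\{\zeta_j(m)\ne\zeta_{j+1}(m)\}\,(W_{m+1}-W_m).$$
While these letters disagree, no position beyond $j+1$ can change. So the increments of $Z$ are bounded by $d_{j+1}$, and $Z_n/n\to0$ in $L^2$.

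Let $\tau$ be the time of the first change at position $j+1$. By Lemma 5, $W$ stopped at $\tau$ is a bounded martingale, so it converges. Every step of $W$ has size at least $1$, so $\tau<\infty$ almost surely.

At time $\tau$, letters $j$ and $j+1$ agree and are nonzero. Position $j+1$ cannot change while they agree. Each later period of disagreement therefore begins with a change at $j$, after which the word starts with $j$ copies of some sign $\varepsilon$ followed by $-\varepsilon$. The period ends in one of two ways, and (4) gives the increment of $Z$ over the period in each.

- Position $j+1$ changes. The first $j+1$ letters are now $\varepsilon$, and $Z$ has gained $d_{j+1}$.
- Position $j$ changes back. The first $j+1$ letters are now $-\varepsilon$, and $Z$ has lost $h_j$.

An unfinished period contributes at most $h_{j+1}$ in absolute value. Let $G_n$ and $L_n$ count the periods of the two kinds completed between times $\tau$ and $n$. Then
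$$N_{j+1}(n)=G_n+O(1),\qquad N_j(n)=G_n+2L_n+O(1),\qquad Z_n=d_{j+1}G_n-h_jL_n+O(1),$$
where each $O(1)$ is bounded by a finite random variable that does not depend on $n$. Eliminating $G_n$ and $L_n$ gives
$$(h_j+2d_{j+1})\,N_{j+1}(n)-h_jN_j(n)=2Z_n+O(1). \tag{9}$$

For both $j=2k-1$ and $j=2k$, the ratio $h_j/(h_j+2d_{j+1})$ equals $k/(k+2)$. This is also the ratio $p_{j+1}/p_j$ for the sequence
$$p_{2k-1}=\frac1{k^2(k+1)^2},\qquad p_{2k}=\frac1{k(k+1)^2(k+2)},$$
which has $p_1=1/4$. By (9) and induction on $j$, we have $(N_j(n)-4p_jN_1(n))/n\to0$ in probability. These variables are bounded, so
$$e_j(n):=n^{-1}\,\mathbb E\big|N_j(n)-4p_jN_1(n)\big|\to0\quad\text{for each } j.$$
Lemma 6 and the bound $p_j\le d_j^{-4}$ give $e_j(n)\le(\Lambda+4)d_j^{-4}$. By dominated convergence,
$$\sum_jd_j^2\,e_j(n)\to0. \tag{10}$$

It remains to sum two series. We have
$$\sum_kp_{2k-1}=\sum_k\Big(\frac1k-\frac1{k+1}\Big)^2=\frac{\pi^2}3-3,\qquad \sum_kp_{2k}=\sum_k\Big(\frac1{k(k+2)}-\frac1{(k+1)^2}\Big)=\frac74-\frac{\pi^2}6 .$$
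The second sum verifies the closed form for $\alpha$ in Theorem 1. Moreover,
$$\sum_jp_j=\frac{\pi^2}6-\frac54=\frac1\alpha,\qquad \sum_jd_j^2p_j=\sum_k\frac2{(k+1)(k+2)}=1 .$$
Applying (10) to the two sums in (7) now gives
$$1-\frac{4N_1(n)}{\alpha n}\to0\qquad\text{and}\qquad\frac{V_n}n-\frac{4N_1(n)}n\to0\qquad\text{in } L^1.$$
Hence $V_n/n\to\alpha$. ∎

## 5. Proof of Theorem 2

**Convergence of the martingale.** The largest of the first $n$ steps of $W$ has size $d_{S(n)}$. By (3) and Lemma 5,
$$d_{S(n)}^2\le h_{S(n)}\le2\max_{m\le n}|W_m|.$$
Lemma 6 and Doob's inequality give $\mathbb E\,d_{S(n)}=O(n^{1/4})$. Together with Lemma 7, this verifies the hypotheses of the martingale functional CLT. Thus
$$\big(W_{nt}/\sqrt{\alpha n}\big)_{0\le t\le1}\Rightarrow B. \tag{11}$$

**Continuity of the swings.** Almost surely $B|_{[0,1]}$ has two standard properties. Here local extrema at the endpoints are understood to be one-sided.

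1. Local extrema at different times have different values. Indeed, the difference of the extrema over two disjoint closed rational intervals contains an independent Gaussian increment.
2. Time $1$ is not a local extremum, since $B(1-s)-B(1)$ takes both signs for arbitrarily small $s$.

Let $f$ have these properties. Its global maximum and minimum are each attained once, so $t_1<1$. Suppose $t_k<1$. Since $f$ is not constant on $[t_k,1]$, every maximizer of $|f-f(t_k)|$ on this interval lies after $t_k$ and is a local extremum of $f$. All these maximizers have the same value of $f$, because $f-f(t_k)$ has constant sign. So the maximizer is unique, and $t_k<t_{k+1}<1$. Property 1 then also gives
$$R_1(f)>R_2(f)>\cdots>0. \tag{12}$$

If $f_n\to f$ uniformly, uniqueness of the global extrema gives $t_1(f_n)\to t_1(f)$. If $t_k(f_n)\to t_k(f)$, then every limit point of $t_{k+1}(f_n)$ maximizes $|f-f(t_k)|$ on $[t_k,1]$, so it equals $t_{k+1}(f)$. Hence every $t_k$, and therefore every $R_k$, is continuous at $f$.

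By (11), the continuous mapping theorem, Lemma 5 and (3),
$$(\alpha n)^{-1/4}\big(\ell_1(n),\dots,\ell_{r+2}(n)\big)\Rightarrow2\big(\sqrt{R_1},\dots,\sqrt{R_{r+2}}\big). \tag{13}$$

**Back to the coloring.** By Lemma 4(a), the coloring of the positive half-line is obtained by keeping one letter from each pair $(\zeta_{2k-1},\zeta_{2k})$. A run of the word of length at least $3$ contains a whole pair, so it survives this operation.

By (12) and (13), with probability tending to one the outermost $r+1$ nonzero runs of the word all have length at least $3$. On that event, for each $k\le r+1$, the $k$th color run from the outside ends at site $\lfloor\ell_k(n)/2\rfloor$ or $\lceil\ell_k(n)/2\rceil$. Therefore
$$\big|E(n,k)-\tfrac12(\ell_k(n)-\ell_{k+1}(n))\big|\le1\qquad(k\le r).$$
Since $S(n)=\ell_1(n)$, Theorem 2 follows from (13). ∎

## 6. Proof of Proposition 3

We cut $B$, and separately the pair $(\mathcal B,\mathcal B')$, into sequences of pieces that have the same law.

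The *piece* of a path $f$ between times $s$ and $t$ is the path $u\mapsto|f(s+u)-f(s)|$, $0\le u\le t-s$. Its *shape* is the element $u\mapsto|f(s+u(t-s))-f(s)|$ of $C[0,1]$. The shape depends continuously on $(s,t)$. If $f(s)$ is an extremum of $f$ on $[s,t]$, the swings of $f$ on $[s,t]$ equal those of the shape.

Fix $\delta>0$. Let $P_0,P_1,\dots$ be independent, where $P_k$ is the absolute value of a Brownian motion run from $0$ until it leaves $(-\delta,(k+1)\delta)$. Let $s_k$ be the total duration of $P_0,\dots,P_{k-1}$. Define:

- $K$, the index with $s_K\le1<s_{K+1}$;
- $\Gamma$, the shape of $P_K$ restricted to $[0,1-s_K]$;
- $D=\min_k|s_k-1|$.

We construct $(P_k)$ in two ways, and in each we let $\delta\to0$ along a fixed sequence. In both constructions, the pieces have the required joint law by the strong Markov property and symmetry.

**From one motion.** Cut $B$ whenever it visits a new point of $\delta\mathbb Z$. At the $k$th cut it is at one end of a block of $k+1$ visited points. The unvisited points bordering this block are at distances $\delta$ and $(k+1)\delta$, so the successive pieces form a copy of $(P_k)$.

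As $\delta\to0$, the highest and lowest lattice points visited by time $1$ approach the maximum and minimum of $B$ on $[0,1]$. These extrema are attained at unique times, so $s_K\to t_1$. Thus, almost surely,
$$(K\delta,\Gamma)\to\big(R_1,\ \text{shape of } B \text{ on } [t_1,1]\big). \tag{14}$$
Since $B(1)$ is strictly between the two extrema, the range of $B$ is constant in a neighborhood of time $1$. No cut occurs in that neighborhood, so $D$ is bounded below by a positive random variable that does not depend on $\delta$. Hence
$$\lim_{\eta\downarrow0}\ \sup_\delta\ \mathbb P(D<\eta)=0. \tag{15}$$

**From two motions.** For even $k$, let $P_k$ be the piece of $\mathcal B$ between $T_{k\delta/2}$ and $T_{k\delta/2+\delta}$. For odd $k$, use $\mathcal B'$ and $T'$ instead. In either case the motion starts at $\pm k\delta/2$ and runs until it reaches one of the two points $\pm(k\delta/2+\delta)$. These are at distances $\delta$ and $(k+1)\delta$, so we again have a copy of $(P_k)$. Summing durations gives
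$$s_k=T_{\lceil k/2\rceil\delta}+T'_{(\lfloor k/2\rfloor+1/2)\delta}-T'_{\delta/2}. \tag{16}$$

The functions $T$ and $T'$ are increasing and left-continuous, tend to $0$ at $0$, and tend to infinity. Each has countably many jumps and almost surely no jump at a given level. By independence, they almost surely have no common jump. Writing $a=X_1$, we have $0<a<\infty$ and
$$T_a+T'_a\le1\le T_{a+}+T'_{a+}.$$
If either inequality is an equality, then $D\to0$: in (16), let the two levels approach $a$ from the appropriate side. By (15), which depends only on the law of $(P_k)$, this event has probability zero. So both inequalities are almost surely strict, and exactly one of $T,T'$ jumps at $a$.

Suppose $T'$ jumps. Then $T'_a<1-T_a<T'_{a+}$ and $T_{a+}=T_a<1-T'_a$. So the first equality in (1) holds and the second fails. Let $k$ be the odd integer with $k\delta/2\le a<k\delta/2+\delta$. By (16),
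$$s_k\to T_a+T'_a<1,\qquad s_{k+1}\to T_a+T'_{a+}>1.$$
Hence $K=k$ for small $\delta$. Since $T'_{k\delta/2}\to T'_a$, we obtain
$$(K\delta,\Gamma)\to\big(2X_1,\ \text{shape of } \mathcal B' \text{ on } [T'_a,1-T_a]\big). \tag{17}$$
If $T$ jumps instead, the same argument with $k$ even gives (17) with the two motions exchanged.

For each $\delta$, the pair $(K\delta,\Gamma)$ has the same law in both constructions. Its two almost sure limits therefore have the same law. The swings of the limiting shape are $R_2,R_3,\dots$ in (14) and $X_2,X_3,\dots$ in (17). This proves Proposition 3, and with it Theorem 1. ∎
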